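\documentclass{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Info}{\mathcal{I}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Wt}{\mathsf{W}}

\title{Entropy-Optimal Sampling in Optimal Space and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider exact sampling, from fair coin flips, of a distribution $P$
given by $n$ positive integer weights with sum $m$. The sampler of Knuth and
Yao minimizes the expected number of flips, but its decision tree can be
exponentially larger than the input. Draper and Saad achieved fewer than
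$H(P)+2$ flips with $O(n\log m\log n)$ bits of space and constant time per
flip. They asked whether the remaining gap to the optimum can be removed
within that space. We give a sampler that attains the Knuth--Yao optimum
exactly, occupies $O(n\log m)$ bits, and on every run takes time
proportional to the number of flips. If the flips are buffered in a machine
word, its expected time is constant. For word-sized weights, the space can
be brought within $O(n^{0.91}+\log m)$ bits of the information-theoretic
minimum, with time still proportional to the number of flips. For read-only
weights, an index of $O(r+\log m)$ bits permits entropy-optimal sampling
with $O(n/r)$ expected probes, for every $1\le r\le n$. This tradeoff is
optimal even among samplers with unlimited randomness.
\end{abstract}

\section{Introduction}

An exact sampler for $P=(p_1,\dots,p_n)$ reads independent fair bits and
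returns $i$ with probability $p_i$. Three resources determine its
usefulness: the memory it occupies, the time it takes, and the expected
number of bits it reads, called its \emph{entropy cost}.

Knuth and Yao~\cite{KY} determined the least possible entropy cost and
showed that it lies in $[H(P),H(P)+2)$, where $H$ is the Shannon entropy. A
sampler that attains this minimum is \emph{entropy optimal}. Its decision
tree can require exponential space~\cite{POPL}, and rebuilding the tree
level by level during sampling takes a pass over all $n$ outcomes for each
flip~\cite{Roy}.

Draper and Saad~\cite{DS} avoid both costs by relaxing optimality. If $P$
has common denominator $m$, their Amplified Loaded Dice Roller (ALDR) uses
$O(n\log m\log n)$ bits, spends constant time per flip, and has entropy cost
below $H(P)+2$ \cite[Theorem~6]{DS}. This cost need not be the minimum. For
$P=(3,2,1)/6$, ALDR uses three flips on average where two suffice, and in
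general the excess can approach two flips \cite[Proposition~4]{DS}. They ask
whether the excess can be eliminated in linearithmic space
\cite[\S VII]{DS}.

We answer this question affirmatively, and go on to a stronger one:
\emph{how much space and time must be given up in exchange for exact entropy
optimality?}

\subsection{Main Results}

\begin{problem}\label{prob}
Given $n\ge2$ positive integers $a_1,\dots,a_n$ with sum $m$, build a data
structure for entropy-optimal sampling from the distribution $p_i=a_i/m$.
\end{problem}

Logarithms are binary, and we write
\[
k=\ceil{\log m},\qquad \Info=\log\binom{m-1}{n-1}.
\]
For fixed $n$ and $m$ there are $2^{\Info}$ distinct target distributions,
so $\Info$ bits is the information-theoretic minimum for any exact sampler.
We work on a word RAM, and call the weights \emph{short} if $m$ fits in a
constant number of words. Our results are compared with earlier ones in
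Table~\ref{tab}.

\begin{itemize}
\item Theorem~\ref{thm:main} solves Problem~\ref{prob} in $O(n\log m)$ bits,
after $O(n)$ arithmetic operations of preprocessing. Every run that uses $D$
flips takes $O(D)$ steps, and the expected time is $O(1)$ with a buffered
source. The weights may be arbitrarily long.

\item Theorem~\ref{thm:index} leaves the input array untouched and adds an
index of $O(r+\log m)$ bits, for any $1\le r\le n$. The sampler is entropy
optimal and reads $O(n/r)$ weights on average. This matches a lower bound
that holds for all exact samplers (Proposition~\ref{prop:lower}).

\item Theorem~\ref{thm:succinct} reduces the total space for short weights
to $\Info+O(n^{0.91}+\log m)$ bits, keeping entropy optimality and the
$O(D)$ bound on every run. If data depending only on $n$ and $m$ are not
charged, as in the cell-probe model, then $\Info+3$ bits suffice.
\end{itemize}

\begin{table*}[t]
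\centering
\caption{Exact samplers for short weights. In each row, $C$ is the entropy
cost of that method, and flips are read one at a time.}
\label{tab}
\begin{tabular}{|lllll|}
\hline
\textbf{Method} & \textbf{Space (bits)} & \textbf{Entropy Cost} &
\textbf{Expected Runtime} & \textbf{Reference}\\ \hline\hline
Stored optimal tree & $O(nm\log n)$ & optimal & $O(C)$ & \cite{KY}\\
Level-by-level tree & $O(n\log m)$ & optimal & $O(Cn)$ & \cite{Roy}\\
Refinement on partial sums & $O(n\log m)$ & optimal & $O(C+\log n)$ & \cite{KY,SL}\\
Alias method & $O(n\log m)$ & $<\ceil{\log n}+3$ & $O(C)$ & \cite{Walker,DS}\\
ALDR & $O(n\log m\log n)$ & $<H(P)+2$ & $O(C)$ & \cite{DS}\\ \hline
Linear preprocessing & $\Info+O(n+\log m)$ & optimal & $O(C)$ & Theorem~\ref{thm:main}\\
Read-only weights & input ${}+O(r+\log m)$ & optimal & $O(C+n/r)$ & Theorem~\ref{thm:index}\\
Succinct encoding & $\Info+O(n^{0.91}+\log m)$ & optimal & $O(C)$ & Theorem~\ref{thm:succinct}\\ \hline
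\end{tabular}
\end{table*}

\subsection{Related Sampling Techniques}

\paragraph*{Exact Samplers}
Our starting point is the refinement method of Knuth and
Yao~\cite[\S3]{KY}, in the form given by Saad and
Lee~\cite[Algorithm~1]{SL}. It descends a binary partition of the outcomes
and is entropy optimal. The method and its optimality are due to those
authors. Run directly on partial sums, it needs about $\log n$ arithmetic
operations even when the entropy is small, and each operation involves
$k$-bit numbers. Our contribution is to determine how little must be
precomputed to remove these costs. One ingredient, a lookup table for the
first flips, follows an idea of Marsaglia~\cite{Marsaglia} that has also
been applied to Knuth--Yao samplers in cryptography~\cite{Clercq}.

\paragraph*{Succinct Samplers}
Bringmann and Larsen~\cite{BL} study the space needed for sampling when the
consumption of randomness is not a concern. For read-only weights of $w$
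bits, they obtain $O(n/r)$ expected time with $r+O(w)$ extra bits, and they
prove a matching lower bound. Theorem~\ref{thm:index} shows that this whole
tradeoff can be attained by entropy-optimal samplers. For weights that may
be re-encoded, they pay for an index by compressing skewed inputs. We use
that idea in Theorem~\ref{thm:succinct}, together with the succinct trees of
P\u{a}tra\c{s}cu~\cite{Pat}.

\paragraph*{Variations}
A sampler that keeps state between outputs can bring its amortized entropy
cost arbitrarily close to $H(P)$ \cite{SW,RR,DHS}. Space lower bounds for
that setting appear in~\cite{LB}. Here we minimize the cost of a single
output.

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:walk} reviews
the refinement method. Sections~\ref{sec:main} and~\ref{sec:space} prove the
three theorems. Section~\ref{sec:remarks} discusses explicit trees and open
questions.

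\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy-Optimal DDG Trees}

The bit strings on which a sampler halts are the leaves of a binary tree,
each labeled by an output. This is its \emph{discrete distribution
generating} (DDG) tree. Let $\epsilon_d(x)=\floor{2^dx}\bmod2$ be the binary
digit of $x$ at position $d$.

\begin{proposition}[{Knuth and Yao~\cite[Theorems 2.1 and 2.2]{KY}}]
\label{prop:ky}
A sampler for $P$ is entropy optimal if and only if its DDG tree has exactly
$\epsilon_d(p_i)$ leaves labeled $i$ at depth $d$, for all $i$ and all
$d\ge0$. Its entropy cost is then less than $H(P)+2$.
\end{proposition}

\subsection{Model of Computation}

We use a word RAM with word size $w\ge\log(nk)$, which is what is needed to
address the bits of the input. Each usual word instruction takes one
\emph{step}, including multiplication, division, and locating the leading
bit. A coin flip also takes one step.

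An \emph{arithmetic operation} copies, adds, subtracts, multiplies, or
divides with remainder integers of $O(k)$ bits. It takes $O(1)$ steps for
short weights, that is, when $k=O(w)$. In general it takes $O(k)$ steps,
because multiplication and division of $k$-bit integers take linear time on
words of $\Theta(\log k)$ bits \cite[Theorem~1(a) and \S5]{Furer}.

Space means the number of bits in the data structure, which is never
modified during sampling. Our samplers also use scratch memory for $O(1)$
integers of $O(k)$ bits and for one arithmetic operation at a time.

A \emph{buffered source} lets the sampler view the next $w$ bits in one step
and consume any prefix of them in one step. We use it only to traverse a
fixed DDG tree faster: the sampler consumes exactly the bits on its path to
a leaf. The unconsumed bits are therefore fair and independent of the run,
and remain available for the next sample.

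\subsection{Compressed Sequences}

The first tool is the Elias--Fano encoding with constant-time selection.

\begin{proposition}[\cite{Elias,Clark}]\label{prop:ef}
Let $s,U\ge1$ and $\log(sU)=O(w)$. A nondecreasing sequence of $s$ integers
in $[0,U]$ can be encoded in $O(s)$ steps using
\[
s\log(1+U/s)+O(s+\log U)
\]
bits, so that any term can be read in $O(1)$ steps. In particular, the size
is $O(s\log(2+U/s))$.
\end{proposition}

The second tool is needed only for Theorem~\ref{thm:succinct}.

\begin{proposition}[{P\u{a}tra\c{s}cu~\cite[Theorem~8]{Pat}, binary case}]
\label{prop:ab}
Let $s$ be a power of two, and let $\Sigma,\Phi$ be finite sets with
$\log(s+|\Sigma|+|\Phi|)=O(w)$. Fix a rule that assigns labels in $\Phi$ to
the complete binary tree over an array in $\Sigma^s$. The label of a leaf
depends only on its entry, and the label of an internal node depends only on
its size and the labels of its children. Let $\mathcal N(\varphi)$ count the
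arrays with root label $\varphi$.

Each such array has an encoding of at most $\log\mathcal N(\varphi)+2$ bits
with the following property. Given $\varphi$, one can descend any adaptively
chosen path from the root, obtaining the labels of both children in $O(1)$
steps per node. The procedure uses lookup tables of $O(|\Sigma|+|\Phi|^3)$
words per level, which do not depend on the array.
\end{proposition}

\section{The Carry Walk}\label{sec:walk}

Let $h=\ceil{\log n}$ and $N=2^h$. Pad the weights with zeros and place them
at the leaves of a complete binary tree of height $h$. From now on, ``node''
refers to this tree. The children of $v$ are $v0$ and $v1$. Let $a_v$ be the
total weight under $v$, and let $p_v=a_v/m$.

For an internal node $v$ and $d\ge-1$, define
\[
c_d(v)=\floor{2^dp_v}-\floor{2^dp_{v0}}-\floor{2^dp_{v1}}\in\{0,1\}.
\]
This is the carry into position $d$ in the addition $p_{v0}+p_{v1}$. We have
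$c_{-1}(v)=0$. Since $\epsilon_d(x)=\floor{2^dx}-2\floor{2^{d-1}x}$, for
$d\ge0$ we also have
\begin{equation}\label{eq:adder}
\epsilon_d(p_v)+2c_{d-1}(v)=\epsilon_d(p_{v0})+\epsilon_d(p_{v1})+c_d(v).
\end{equation}

\begin{algorithm}[t]
\caption{Carry Walk (after \cite{KY,SL})}\label{alg}
\begin{algorithmic}[1]
\State $v\gets\text{root}$;\ $d\gets0$
\While{$v$ is not a leaf}\Comment{state $\En(v,d)$}
  \If{$\epsilon_d(p_{v0})\ne\epsilon_d(p_{v1})$}
    \State $b\gets\epsilon_d(p_{v1})$
  \Else
    \Repeat\Comment{state $\Wt(v,d)$}
      \State $b\gets\mathsf{flip}()$;\ $d\gets d+1$
    \Until{$\epsilon_d(p_{vb})=1$}
  \EndIf
  \State $v\gets vb$
\EndWhile
\State \Return $v$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} is the refinement method. It is in state $\En(v,d)$ when
it \emph{enters} $v$ after $d$ flips, and in state $\Wt(v,d)$ when it
\emph{waits} at $v$ for flip number $d+1$. We call $d$ the depth of the
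state. For a state $\sigma$ of depth $d$, let $\#\sigma$ count the strings
in $\{0,1\}^d$ on which the walk visits $\sigma$.

The optimality assertion in the next lemma is \cite[Theorem~4.6]{SL}. We
give a proof because our analysis also needs the counts of waiting states.

\begin{lemma}[Counting states]\label{lem:count}
For all $d\ge0$,
\[
\#\En(v,d)=\epsilon_d(p_v),\qquad \#\Wt(v,d)=c_d(v),
\]
where $v$ is any node in the first identity and any internal node in the
second. Hence the walk is an entropy-optimal sampler for $P$, and each state
of depth $d$ is visited with probability $0$ or $2^{-d}$.
\end{lemma}

\begin{proof}
We use induction on $d$, and for fixed $d$ we proceed downward from the
root. The root is entered only at depth $0$, in agreement with
$\epsilon_d(1)$.

Let $v$ be internal. Put $z=\epsilon_d(p_v)$, $c=c_{d-1}(v)$, and
$x_b=\epsilon_d(p_{vb})$. By induction, $z$ strings of length $d$ visit
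$\En(v,d)$, and $2c$ others extend a string that visits $\Wt(v,d-1)$. Each
of these $z+2c$ strings goes next to exactly one of $\En(v0,d)$,
$\En(v1,d)$, and $\Wt(v,d)$, and no other string visits those states. Thus
\[
\#\En(vb,d)=
\begin{cases}
x_b(z+c)&\text{if }x_0\ne x_1,\\
x_b\,c&\text{if }x_0=x_1.
\end{cases}
\]
If $x_0\ne x_1$, then \eqref{eq:adder} gives $z+2c\in\{1,2\}$, so $z+c=1$.
If $x_0=x_1=1$, it gives $c=1$. In all cases, $\#\En(vb,d)=x_b$. It follows
that $\#\Wt(v,d)=z+2c-x_0-x_1=c_d(v)$.

The walk therefore returns $i$ with probability
$\sum_d\epsilon_d(p_i)2^{-d}=p_i$, and Proposition~\ref{prop:ky} applies.
\end{proof}

\begin{lemma}[Remaining work]\label{lem:work}
Suppose the walk visits a state $\sigma$ at a node of height $j$. The
conditional expected number of states visited from $\sigma$ onward is at
most $2j+3$.
\end{lemma}

\begin{proof}
There are at most $j+1$ entering states. Let $\sigma$ have depth $d$. For
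each $s\ge0$, the walk visits at most one waiting state of depth $d+s$.
There are fewer than $2^j$ candidates in the subtree. By
Lemma~\ref{lem:count}, each has conditional probability at most $2^{-s}$.
The expected number of waiting states is thus at most
$\sum_{s\ge0}\min(1,2^{j-s})=j+2$.
\end{proof}

Given $a_v$, a digit can be computed with $O(1)$ arithmetic operations:
\begin{equation}\label{eq:digit}
\epsilon_d(p_v)=\left\lfloor\frac{(a_v\tau_d)\bmod 2m}{m}\right\rfloor,
\qquad \tau_d=2^d\bmod 2m.
\end{equation}
When using \eqref{eq:digit}, we maintain $\tau_d$ in place of the unbounded
counter $d$, doubling it modulo $2m$ after each flip.

\section{Carry Loaded Dice Roller}\label{sec:main}

\subsection{Main Idea}

By Lemma~\ref{lem:count}, at most one string of each length waits at any
node, however large its subtree. Since most nodes are near the bottom, a
walk that has used $h$ flips is likely to be near the bottom too. We
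therefore replace the beginning of the walk by a compressed table, and
precompute more digits at the few high nodes than at the many low ones.

\begin{definition}\label{def:frontier}
Fix $0\le g\le h$ and put $R=2^g$. The $R$ nodes at distance $g$ from the
root are \emph{buckets}. A node has \emph{rank} $j$ if it lies $j$ levels
above the buckets. The \emph{frontier} consists of
\begin{itemize}
\item the states $\En(u,d)$ with $u$ a bucket, $d\le g$, and
$\epsilon_d(p_u)=1$;
\item the states $\Wt(v,g)$ with $v$ of positive rank and $c_g(v)=1$.
\end{itemize}
\end{definition}

Every run either enters a bucket within $g$ flips or asks for flip $g+1$
above the buckets. It therefore visits exactly one frontier state. Each
frontier state is reached by exactly one string, so the probabilities
$2^{-\mathrm{depth}}$ of these states sum to one. There are $R/2^j$ nodes of
rank $j$, which gives
\begin{equation}\label{eq:rank}
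\Pr(\text{the frontier is met at rank }j)\le2^{-j}\qquad(j\ge1).
\end{equation}

\begin{lemma}[Frontier table]\label{lem:table}
There is a complete prefix code for the frontier states in which each
codeword has length equal to the depth of its state, and which can be
decoded with a table of $O(R)$ bits. Decoding a codeword of length $d$
consumes exactly $d$ flips. It takes $O(d+1)$ steps, or $O(1)$ steps with a
buffered source. Given the weights $a_v$, the table can be built with $O(R)$
arithmetic operations and $O(R)$ further steps.
\end{lemma}

\begin{proof}
Number the nodes at or above the buckets by $1,\dots,2R-1$ in heap order.
Form $g+2$ lists, each sorted by node number. The first $g+1$ contain the
entering frontier states of depths $0,\dots,g$, and the last contains the
waiting frontier states.

Go through the lists in order, and give each state of depth $d$ the next
$2^{g-d}$ integers of $[0,R)$. These intervals partition $[0,R)$. Their
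lengths are nonincreasing powers of two, so the interval of a state of depth
$d$ consists of all $g$-bit integers with a certain $d$-bit prefix. That
prefix is its codeword.

Store each list using Proposition~\ref{prop:ef}. A list of depth $d$ has at
most $2^d$ members, so the total size is
\[
O\Bigl(\sum_{d=0}^{g}2^d\log(2+2^{g+1-d})\Bigr)=O(R).
\]
The map from $x\in[0,R)$ to the number of the list that owns $x$ is
nondecreasing and bounded by $g+1$. Store it in the same way, in $O(R)$
bits. Finally, store the address and the first assigned integer of each
list, in $O((g+1)^2)=O(R)$ bits.

Given $x$, we find its list, obtain its position in that list by a
subtraction and a shift, and read the state. This takes $O(1)$ steps. With a
buffered source, we take $x$ to be the next $g$ bits and then consume as
many bits as the depth of the state. Otherwise, after $d=0,1,\dots$ flips,
we pad the bits read so far with zeros and stop if the resulting state has
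depth $d$. This happens exactly when the bits read form a codeword.

To build the lists, compute $z_v=\floor{2^gp_v}$ for the $2R-1$ nodes. Then
$c_g(v)=z_v-z_{v0}-z_{v1}$. The entering states at a bucket $u$ correspond
to the set bits of $z_u$, which are found in $O(1+z_u)$ steps. The sum of
$z_u$ over the buckets is at most $R$.
\end{proof}

The \emph{Carry Loaded Dice Roller} $\mathrm{CLDR}(P,g)$ decodes a frontier
state using Lemma~\ref{lem:table}, and continues Algorithm~\ref{alg} from
that state. As in the original walk, each frontier state of depth $d$ is
reached by exactly one string of length $d$. What follows depends only on
that state and on later flips. Lemmas~\ref{lem:count} and~\ref{lem:work}
therefore remain valid from the frontier onward. In particular,
$\mathrm{CLDR}(P,g)$ is entropy optimal for every $g$.

\subsection{Analysis of Space and Runtime}

\begin{theorem}[Entropy optimality in linear space]\label{thm:main}
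For every instance of Problem~\ref{prob} and every word size
$w\ge\log(nk)$, there is an entropy-optimal sampler with the following
properties.
\begin{enumerate}
\item It occupies $O(n\log m)$ bits, and is built with $O(n)$ arithmetic
operations and $O(n)$ further steps.
\item Every run that consumes $D$ flips takes $O(D)$ steps. Thus the
expected runtime is $O(H(P)+1)$.
\item With a buffered source, the expected runtime is $O(1)$.
\end{enumerate}
For short weights, the space can be taken to be $\Info+O(n+\log m)$ bits.
\end{theorem}

\begin{proof}
Use $\mathrm{CLDR}(P,h)$, whose buckets are the leaves and whose table has
$O(n)$ bits. Every run has $D\ge1$, since every $p_i<1$.

If the table returns an entering state, the run is over after $O(D)$ steps.
Otherwise $D>h$. The rest of the run visits $D-h$ waiting states and at most
$h$ entering states, for a total of at most $D$. Moreover, by
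\eqref{eq:rank} and Lemma~\ref{lem:work}, the expected number of states in
this second phase is at most
\[
\sum_{j\ge1}2^{-j}(2j+3)=7.
\]
It remains to supply the digits that the second phase reads.

\emph{Case 1: short weights.}
Store the prefix sums $a_1+\dots+a_i$ using Proposition~\ref{prop:ef}. Each
$a_v$ is a difference of two prefix sums, so \eqref{eq:digit} gives each
digit in $O(1)$ steps. The space is $n\log(m/n)+O(n+\log m)$. This is the
claimed bound, because
\[
\Info\ge(n-1)\log\frac{m-1}{n-1}\ge n\log\frac mn-\log m.
\]

\emph{Case 2: arbitrary weights.}
For $s\ge0$, let \emph{page} $s$ of a node $u$ be the digits of $p_u$ at
positions $sk+1,\dots,sk+k$. As a $k$-bit integer, this page is
\begin{equation}\label{eq:page}
\left\lfloor\frac{2^k\,(a_u\rho_s\bmod m)}{m}\right\rfloor,
\qquad \rho_s=2^{sk}\bmod m.
\end{equation}
At each node of height $j\ge1$, store the weights of its two children and
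their pages $0,\dots,j$. Also store $m$ and $\rho_1$. Since
$\sum_j(j+2)N/2^j=O(n)$, this takes $O(nk)$ bits and $O(n)$ arithmetic
operations.

Suppose that the walk is at a node $v$ of height $j$ and needs a digit on
page $s$. If $s\le j$, it reads the digit in $O(1)$ steps. If $s>j$, it
computes page $s$ of both children by \eqref{eq:page}, and keeps these two
pages until $v$ or $s$ changes. Whenever it first reaches a page number
$s\ge2$, it also computes $\rho_s=\rho_{s-1}\rho_1\bmod m$. The counter $d$
is represented by its position within the page and by $\min(s,h+1)$.

Along a run, $s$ never decreases and $v$ only moves down. Every change of
$(v,s)$ therefore increases $s-j$. Pages are computed only when $s-j\ge1$,
and always $s<D/k$. Hence pages are computed fewer than $D/k$ times. The
same bound holds for the updates of $\rho_s$. Each of these computations
takes $O(k)$ steps, so together they take $O(D)$ steps. This proves the
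second property.

None of these computations occurs before page $2$, and hence none occurs
unless $D>2k$. Proposition~\ref{prop:ky} gives $\Pr(D=d)\le n2^{-d}$, and
$n\le2^k$. Their expected cost is thus at most a constant times
\[
\sum_{d>2k}d\,n2^{-d}=n(2k+2)2^{-2k}\le(2k+2)2^{-k}\le2.
\]
This proves the third property.
\end{proof}

Theorem~\ref{thm:main} removes the entropy gap of ALDR and also a factor of
$\log n$ from its space bound. For short weights and a buffered source, it
matches the $O(n)$ preprocessing time and $O(1)$ expected sampling time of
the alias method.

\section{Further Space Properties}\label{sec:space}

\subsection{Read-Only Weights}

Suppose that the weights are kept in a read-only array, and preprocessing
may only add an \emph{index}. A \emph{probe} reads one weight. Computing
$a_v$ now requires a scan of the whole subtree of $v$. We show that storing
$2j$ digits at each node of rank $j$ makes large scans sufficiently rare.

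\begin{theorem}[Entropy optimality with a small index]\label{thm:index}
For every $1\le r\le n$, there is an index of $O(r+\log m)$ bits that
supports entropy-optimal sampling with $O(n/r)$ expected probes. It is built
with $O(n)$ arithmetic operations and $O(n)$ further steps. For short
weights, the expected runtime is $O(H(P)+n/r)$, or $O(n/r)$ with a buffered
source.
\end{theorem}

\begin{proof}
Use $\mathrm{CLDR}(P,g)$ with $g=\floor{\log r}$. Each bucket has
$B=N/R<4n/r$ leaves. The index contains $n$, $m$, and the frontier table.
For each node of rank $j\ge1$, it also contains the digits of both children
at positions $g+1,\dots,g+j$. These digits occupy
\[
\sum_{j=1}^{g}2j\,R/2^j\le4R
\]
bits. The digits of a child $u$ are obtained together as
$\floor{2^{g+j}a_u/m}\bmod2^j$. This gives the bounds on space and
preprocessing.

From the frontier onward, all digits read above the buckets have positions
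greater than $g$. The walk uses stored digits until it either enters a
bucket or needs a digit that is not stored. Let $V$ be the node at which
this first happens, and let $|V|$ be the number of leaves under $V$. At $V$
and at each later internal node, the sampler computes the weights of both
children by a scan, and then obtains digits from \eqref{eq:digit}. The
subtree size halves at every move, so there are at most $2|V|$ probes.

Let $v$ have rank $j\ge1$. If $V=v$, then the walk visits $\Wt(v,d)$ for
some $d\ge g+j$, or $\En(v,d)$ for some $d>g+j$. By Lemma~\ref{lem:count},
\[
\Pr(V=v)\le\sum_{d\ge g+j}2^{-d}+\sum_{d>g+j}2^{-d}=\frac{3}{R\,2^{j}}.
\]
There are $R/2^j$ such nodes, each with $2^jB$ leaves. Therefore
\[
\mathbb E|V|\le B+\sum_{j\ge1}\frac{R}{2^j}\cdot\frac{3}{R\,2^j}\cdot2^jB
=4B,
\]
and the expected number of probes is less than $32n/r$.

By \eqref{eq:rank}, the expected height at which the frontier is met is at
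most $\log B+2$. By Lemma~\ref{lem:work}, the walk then visits $O(1+\log B)$
states in expectation. For short weights, each state takes $O(1)$ steps
apart from the scans. Decoding the frontier state takes $O(H(P)+1)$ expected
steps, or $O(1)$ steps with a buffered source.
\end{proof}

The next bound shows that Theorem~\ref{thm:index} is tight over the whole
range, up to constant factors and the additive $O(\log m)$ bits. It is the
lower bound of Bringmann and Larsen~\cite{BL}. Their setting allows zero
weights, so we include a proof for positive weights with a fixed sum.

\begin{proposition}[cf.~\cite{BL}]\label{prop:lower}
For all integers $n\ge2$ and $t\ge0$, there is an integer $m\in[n,3n]$ with
the following property. Suppose that an exact sampler, with no restriction
on its randomness, uses an $r$-bit index and at most $t$ expected probes on
every list of $n$ positive weights with sum $m$. Then
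\[
r\ge\left\lfloor\frac{n}{880(t+1)}\right\rfloor-4.
\]
\end{proposition}

\begin{proof}
Put $s=220(t+1)$ and $\ell=\floor{n/(4s)}$. We may assume that $\ell\ge1$.
Fix $4\ell$ disjoint groups of $s$ positions. An instance has one
\emph{heavy} position of weight $2s$ in each group, and weight $1$
everywhere else. There are $s^{4\ell}$ instances, each with sum
$m=8\ell s+n-4\ell\le3n$. Since $n<8\ell s$, each heavy position has
probability greater than $1/(8\ell)$.

Draw $4\ell$ independent samples, and probe the weight of each output. The
expected fraction of heavy positions that are output is at least
$1-e^{-1/2}>0.39$. Hence at least $\ell$ of them are output with probability
at least $(0.39-0.25)/0.75>0.18$. By Markov's inequality, the total number
of probes exceeds $T=40\ell(t+1)$ with probability at most $0.1$.

Call the experiment successful if its first $T$ probes include $\ell$
distinct heavy positions. On every instance it succeeds with probability
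greater than $1/16$. We can therefore fix the random choices and the value
of the index so that it succeeds on at least $2^{-r-4}s^{4\ell}$ instances.

Each of these instances is determined by two pieces of data. The first is
the set of times at which the first $\ell$ distinct heavy positions are
discovered. It determines the answer to every probe up to the last of those
times, and so it determines those positions. The second is the list of heavy
positions in the other $3\ell$ groups. Since $eT/\ell\le s/2$,
\[
2^{-r-4}s^{4\ell}\le\binom{T}{\ell}s^{3\ell}\le2^{-\ell}s^{4\ell}.
\]
Thus $r\ge\ell-4$.
\end{proof}

\subsection{Approaching the Information-Theoretic Minimum}

Proposition~\ref{prop:lower} does not apply when the weights may be
re-encoded. In that case, sublinear redundancy is compatible with the $O(D)$
time bound.

\begin{theorem}[Entropy optimality in succinct space]\label{thm:succinct}
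For short weights, there are entropy-optimal samplers that take $O(D)$ steps
on every run with $D$ flips and that occupy, respectively,
\begin{enumerate}
\item[(a)] $\Info+O(n^{10/11}\log n+\log m)$ bits, including all lookup
tables;
\item[(b)] at most $\Info+3$ bits, apart from data that depend only on $n$
and $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f=\floor{h/4}$. A \emph{memo} records, for each string of length at
most $f$, whether Algorithm~\ref{alg} halts on exactly that string, and with
which output. It occupies $O(n^{1/4}\log n)$ bits.

The sampler consults the memo after each of its first $f$ flips. If it has
not halted, it runs Algorithm~\ref{alg} from the root, replaying those $f$
flips before drawing new ones. The DDG tree is unchanged. A replay happens
only if $D>f$, in which case $h<4D$ and the walk visits $O(D)$ states. By
\eqref{eq:digit}, it is therefore enough to encode the weights so that
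$a_{v0}$ and $a_{v1}$ are available in $O(1)$ steps per node during a
descent from the root.

\emph{Part (a).}
Put $\delta=1/11$, $M=m-n$, and $S_i=\sum_{j\le i}(a_j-1)$. Let $q\ge1$ be
the least power of two with $M/q\le n^{1+\delta}$, and put
$U_i=\floor{S_i/q}$. Then
\[
a_1+\dots+a_i=i+qU_i+(S_i\bmod q).
\]
Store $n$, $m$, and $q$. Store $S_i\bmod q$ for $1\le i<n$ in $(n-1)\log q$
bits.

Let $s$ be the power of two in $[n^\delta,2n^\delta)$. Divide the
nonnegative increments $U_i-U_{i-1}$ into consecutive blocks of length $s$,
the last of which may be shorter. Call a block \emph{regular} if it has
length $s$ and sum at most $n^{3\delta}$. Since $U_n\le n^{1+\delta}$, at
most $n^{1-2\delta}+1$ blocks are irregular. Store $U_i$ explicitly at all
block boundaries and throughout the irregular blocks, together with a
pointer for each block. This takes $O(n^{1-\delta}\log n)$ bits.

Encode each regular block using Proposition~\ref{prop:ab}, with simulated
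words of $\Theta(\log n)$ bits. The label of a node is the sum of its
entries, capped at $\floor{n^{3\delta}}+1$. Thus
$|\Sigma|,|\Phi|=O(n^{3\delta})$, and the lookup tables, which all blocks
share, occupy $O(n^{9\delta}\log^2n)$ bits. A regular block with sum
$\varphi$ takes at most $\log\binom{\varphi+s-1}{s-1}+2$ bits, and $\varphi$
is known from the boundary values.

The product of these binomial coefficients is at most
$\binom{U_n+n-1}{n-1}$. Indeed, different ways of filling the regular blocks
with their prescribed sums give different lists of $n$ nonnegative integers
with sum $U_n$. Apart from $O(n^{1-\delta}\log n+\log m)$ bits, the space
therefore exceeds $\Info=\log\binom{M+n-1}{n-1}$ by at most
\begin{multline*}
(n-1)\log q+\log\binom{U_n+n-1}{n-1}-\Info\\
=\sum_{j=1}^{n-1}\log\frac{qU_n+qj}{M+j}.
\end{multline*}
This sum is zero if $q=1$. Otherwise $M/q>n^{1+\delta}/2$. Since $qU_n\le
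M$, each term is then at most $\log(1+qn/M)\le\log(1+2n^{-\delta})$, and the
sum is $O(n^{1-\delta})$.

During a descent, each node requires one new prefix sum, at the midpoint of
its range. If the midpoint is at least $n$, that sum is $m$. Otherwise we
need $U_i$ at the midpoint $i$. At a block boundary or inside an irregular
block, this value is stored. Inside a regular block, it is the value at the
left end of the range plus the label of the left child. Each case takes
$O(1)$ steps.

\emph{Part (b).}
Apply Proposition~\ref{prop:ab} to the whole padded array of weights, with
$\Sigma=\{0,\dots,m\}$. Put $A=\ceil{m2^{-f}}$. The label of a node has four
components:
\begin{itemize}
\item the sum of its entries, capped at $m+1$;
\item the number of its nonzero entries;
\item a bit telling whether those entries form a prefix of its range;
\item a bit telling whether some entry is at least $A$.
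\end{itemize}
This label is determined by the size of the node and the labels of its
children. The lookup tables depend only on $n$ and $m$. The root label is
$(m,n,1,\beta)$, and we store the bit $\beta$.

If $\beta=0$, then every $p_i<2^{-f}$. No run halts within $f$ flips, so the
memo can be omitted. At most $2^{\Info}$ arrays have this root label, which
gives $\Info+3$ bits.

If $\beta=1$, then a union bound over the position of a large entry shows
that the number of arrays is at most
\begin{align*}
n\binom{m-A}{n-1}
&\le n\,2^{\Info}\Bigl(\frac{m-A}{m-1}\Bigr)^{n-1}\\
&\le n\,2^{\Info}\bigl(1-2^{-f}+1/n\bigr)^{n-1}.
\end{align*}
Since $2^f\le(2n)^{1/4}$, this is $2^{\Info-\Omega(n^{3/4})}$ for large $n$.
Once $n$ exceeds an absolute constant, the saving pays for the memo, which
we place in a field of fixed length after $\beta$. For smaller $n$ we omit
the memo, because then $h=O(1)$.
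\end{proof}

\section{Remarks}\label{sec:remarks}

\paragraph*{Explicit Trees}
Our samplers represent their DDG trees implicitly, and exact optimality in
small space requires this (cf.~\cite{POPL}). For $P=(1,m-1)/m$ with $m=3^j$,
an optimal tree has one internal node and one leaf at each positive depth.
Its leaf labels have least period $2m/3$, which is the order of $2$ modulo
$m$. Any representation by a finite graph with back edges therefore has at
least $2m/3$ nodes.

An explicit representation can nevertheless come arbitrarily close. Cut an
optimal tree at depth $K$, where it has fewer than $n$ internal nodes.
Redirect all of them to one Fast Loaded Dice Roller for the nonzero residual
weights $2^Ka_i\bmod m$. That sampler has $O(n\log m)$ nodes and entropy
cost below $\log n+6$ \cite[Theorem~5.1]{FLDR}. The result is exact, and its
cost exceeds the optimum by at most $n2^{-K}(\log n+6)$. Thus
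$O(n\log(m/\varepsilon))$ nodes suffice for any gap $\varepsilon\in(0,1)$.

\paragraph*{Open Questions}
Our time bounds hold up to constant factors, which we have not measured in
an implementation. They concern a whole run, and we do not know whether
linear space permits constant delay between every two consecutive flips.
Theorem~\ref{thm:succinct} assumes short weights and makes no claim about
preprocessing time. It also remains open whether its redundancy can be
reduced to $O(\log m)$ bits when all lookup tables are charged.

\end{document}
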